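\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\JSp}{\operatorname{Sp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Tc}{T^{\mathrm c}}
\newcommand{\Tr}{T^{\mathrm r}}
\newcommand{\bi}{\mathbf i}

\title{Skew Specht Modules With Trivial Direct Summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

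\begin{document}

\begin{abstract}
We classify the skew Specht modules of symmetric groups that have a trivial direct summand.  In characteristic $2$ their diagrams are unions of ribbons, subject to a parity condition and a condition on binary digits.  For partitions the classification specializes to the theorems of Hemmer and Murphy.  It also shows that a nonhook Specht module for $\Sn$ has no trivial summand even after restriction to $\Sym_{n-1}$.  The proof uses the KLR grading to extract a domino tiling from a trivial summand.
\end{abstract}

\maketitle

\section{Introduction}

Let $\theta=\lambda/\mu$ be a skew diagram with $n$ nodes, and let $\JSp^\theta$ be the skew Specht module of James and Peel \cite{JamesPeel} for $\Sn$ over a field $\F$.  For $\mu=\varnothing$ this is the usual Specht module \cite{James}.  We ask when the trivial module is a direct summand of $\JSp^\theta$.  The answer is immediate unless $\operatorname{char}\F=2$ (see Remark~\ref{rem:odd}), so we assume characteristic $2$ from now on.

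For partitions the answer is known.  Murphy \cite{Murphy} settled the case of hooks, whose Specht modules were later decomposed completely by Donkin and Geranios \cite{DonkinGeranios}.  Answering a question of Collins and Dodge, Hemmer \cite{Hemmer} recently showed that no other partition gives a trivial summand.  His proof uses Hudak's graded homomorphism theorem \cite{Hudak} to show that the composition
\[
\F\longrightarrow\JSp^\lambda\longrightarrow\F
\]
has nonzero degree for the KLR grading whenever $\lambda$ is not a hook.

In this paper we solve the problem for all skew diagrams.  Write $R_\theta$ and $C_\theta$ for the row and column groups of $\theta$, and call a diagram \emph{straight} if it is a single row or a single column.

\begin{theorem}\label{thm:main}
Let $\F$ be a field of characteristic $2$, and let $\theta$ be a skew diagram with $n$ nodes.  Then $\JSp^\theta$ has a trivial direct summand if and only if
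\begin{enumerate}
\item[(i)] $\theta$ contains no $2\times2$ square;
\item[(ii)] in each connected component of $\theta$ that is not straight, every row and every column has odd length; and
\item[(iii)] $|R_\theta|\,|C_\theta|$ and $n!$ are divisible by the same power of $2$.
\end{enumerate}
\end{theorem}

For a partition, (i) is Hemmer's theorem, and (ii) and (iii) are Murphy's criterion.  Neither result is used in the proof.  Among skew diagrams, connected examples need not be hooks: the ribbon $(11,3,3,3,3)/(2,2,2,2)$ is one.

The idea of comparing KLR degrees is Hemmer's, but two difficulties arise for skew diagrams.  First, $\JSp^\theta$ is naturally graded over an affine KLR algebra, in which $\F\Sn$ is not a graded subalgebra.  We show that invariant vectors and functionals are homogeneous nevertheless.  Second, the two degrees can agree when $\theta$ is connected and contains a square (Remark~\ref{rem:pinwheel}).  We therefore pass to the homology of a differential built from the transpositions $(1\,2),(3\,4),\ldots$\,.  A trivial summand survives there and yields a domino tiling of $\theta$ with strong parity properties.  The tiling confines every square to one local configuration, and a row-merging map of the type introduced in \cite{JamesPeel} rules this configuration out.

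Theorem~\ref{thm:main} also strengthens Hemmer's theorem for ordinary Specht modules; see Corollary~\ref{cor:restriction}.

\section{Skew Specht modules and the two Hom-spaces}

Nodes $(i,j)\in\Z^2$ are drawn in matrix coordinates.  Up to translation, the skew diagrams are the finite \emph{convex} sets of nodes: if $(i,j),(i',j')\in\theta$ with $i\le i'$ and $j\le j'$, then $\theta$ contains the rectangle that these two nodes span.  A \emph{square} always means a $2\times2$ square.

Let $\Tc$ be the tableau in which $1,\ldots,n$ are entered down the columns from left to right, and let $\Tr$ be the one in which they are entered along the rows from top to bottom.  Take $C_\theta$ to be the column group of $\Tc$.  Let $M$ be the module induced from the sign representation of $C_\theta$, with generator $z$.  For a column-standard tableau $T=w_T\Tc$ put $[T]=w_Tz$; these vectors form a basis of $M$.  Write $S<T$ if $w_S<w_T$ in the Bruhat order.  The module $\JSp^\theta$ is the image of the map $\Phi$, from $M$ to the permutation module on row tabloids, that sends $[T]$ to the polytabloid $e_T$.

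We use the following form of the standard basis theorem.  It is the multilinear part of \cite[Lemma~II.2.15 and Theorem~II.2.16]{ABW}.

\begin{proposition}\label{prop:ABW}
The following hold over $\Z$ and over every field.
\begin{enumerate}
\item[(a)] The $e_T$ with $T$ standard form a basis of $\JSp^\theta$.  If $T$ is column-standard but not standard, then $e_T$ is a linear combination of the $e_S$ with $S$ standard and $S<T$.
\item[(b)] Consider two adjacent columns, of lengths $a$ on the left and $b$ on the right, with $k$ rows in common.  For $b-k<t\le b$, let $U$ be the set of entries of $\Tc$ in the left column and in the top $t$ nodes of the right column, and put
\[
g_U=\sum_{\sigma\in\Sym_U/(\Sym_U\cap C_\theta)}\sgn(\sigma)\,\sigma z .
\]
These elements, for all pairs of adjacent columns, generate $\ker\Phi$ as an $\Sn$-module.
\end{enumerate}
\end{proposition}

Over $\F$ the signs disappear, and $M$ is the permutation module on column tabloids.  Let $f_\theta$ be the sum of all row tabloids.  Call $\theta$ \emph{row-admissible} if $f_\theta\in\JSp^\theta$.  Call it \emph{column-admissible} if there is a linear functional $p_\theta$ on $\JSp^\theta$ taking the value $1$ on every polytabloid.  Up to scalars, $f_\theta$ and $p_\theta$ are the only possible invariant vector and invariant functional.  If both conditions hold, we call $\theta$ \emph{admissible} and put
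\[
\kappa(\theta)=p_\theta(f_\theta)\in\F_2 .
\]
Thus $\JSp^\theta$ has a trivial summand exactly when $\theta$ is admissible and $\kappa(\theta)=1$.  A straight diagram is admissible with $\kappa=1$.

The matrix of $\Phi$ has entry $1$ at a row tabloid and a column tabloid if they come from a common tableau, and entry $0$ otherwise.  So transposing $\theta$ transposes this matrix.  Row- and column-admissibility say that the equations $\Phi u=\mathbf 1$ and $v\Phi=\mathbf 1$ have solutions, where $\mathbf 1$ is an all-ones vector, and then $\kappa(\theta)=v\Phi u$.  Hence transposition exchanges the two kinds of admissibility and preserves $\kappa$.

\begin{lemma}\label{lem:admissible}
The diagram $\theta$ is column-admissible if and only if each pair of adjacent columns, with $a,b,k$ as in Proposition~\ref{prop:ABW}, satisfies
\begin{equation}\label{eq:james}
\binom{a+t}{t}\equiv0\pmod 2\qquad\text{for }b-k<t\le b.
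\end{equation}
It is row-admissible if and only if the same holds for each pair of adjacent rows, where $a$ is the length of the upper row.
\end{lemma}

\begin{proof}
The element $g_U$ is a sum of $\binom{a+t}{t}$ column tabloids.  This proves the first statement, and the second follows by transposing.
\end{proof}

Only three instances of \eqref{eq:james} will be evaluated.  It holds if $k=1$ and $a,b$ are odd.  If $k=1$ and one of $a,b$ equals $1$, it forces the other to be odd.  It fails if $a=b=k=2$.

\begin{lemma}\label{lem:product}
Suppose that $\theta$ is the union of skew diagrams $\alpha$ and $\beta$ with no row or column in common.  Then $\theta$ is admissible if and only if $\alpha$ and $\beta$ are, and in that case $\kappa(\theta)=\binom n{|\alpha|}\kappa(\alpha)\kappa(\beta)$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:admissible}.  The module $\JSp^\theta$ is induced from $\JSp^\alpha\boxtimes\JSp^\beta$, and $f_\theta$ is a sum of $\binom n{|\alpha|}$ translates of $f_\alpha\otimes f_\beta$.  On each translate $p_\theta$ takes the value $\kappa(\alpha)\kappa(\beta)$.
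\end{proof}

\begin{lemma}\label{lem:cut}
Suppose that the top row of $\theta$ has odd length $a\ge3$, and that each of its last $a-1$ nodes is alone in its column.  Let $\alpha$ be obtained by deleting these $a-1$ nodes.  If $\theta$ is admissible and the second row of $\theta$ has odd length, then $\alpha$ is admissible and
\[
\kappa(\theta)=\binom n{a-1}\kappa(\alpha).
\]
\end{lemma}

\begin{proof}
The only pair of adjacent rows or columns of $\alpha$ that does not occur in $\theta$ is the top pair of rows.  These have odd lengths and at most one column in common, so $\alpha$ is admissible.

Form $\eta$ from $\theta$ by moving the $a-1$ nodes up one row.  By Lemma~\ref{lem:product}, $\eta$ is admissible and $\kappa(\eta)=\binom n{a-1}\kappa(\alpha)$.  Merging the top two rows of an $\eta$-tabloid defines a homomorphism $\pi$ of permutation modules.  The two diagrams have the same column group, so $\pi$ sends polytabloids to polytabloids, and $p_\theta\pi=p_\eta$ on $\JSp^\eta$.  Finally $\pi(f_\eta)=af_\theta=f_\theta$, so $\kappa(\eta)=\kappa(\theta)$.
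\end{proof}

\section{The grading and domino tableaux}

Graded skew Specht modules have been constructed by generators and relations by Muth \cite{Muth}.  We need a grading that is compatible with polytabloids, so we derive one directly.

Let $H_n$ be the degenerate affine Hecke algebra.  It is generated by $\Sn$ and commuting elements $x_1,\ldots,x_n$, with $s_rx_{r+1}=x_rs_r+1$ and $s_rx_l=x_ls_r$ for $l\ne r,r+1$, where $s_r=(r\ \ r+1)$.  Let $x_l$ act on $z$ by the content $j-i$ of the node $(i,j)$ containing $l$ in $\Tc$.  This makes $M$ an induced $H_n$-module, over $\Z$ or over any field.  The vector $x_l[T]$ is $[T]$ times the content of the node containing $l$ in $T$, plus a combination of the $[S]$ with $S<T$.

\begin{lemma}\label{lem:affine}
The kernel of $\Phi$ is an $H_n$-submodule of $M$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:ABW} it suffices to prove this over $\Z$.  Since $\JSp^\theta$ is then torsion-free, it suffices to prove it over $\Q$.  Let $V$ be Young's seminormal representation of shape $\theta$ \cite[Chapter~2]{Kleshchev}.  It is an $H_n$-module with a basis $(\xi_T)$ indexed by the standard tableaux, and $z\mapsto\xi_{\Tc}$ defines a surjection $M\to V$ of $H_n$-modules.

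Let $U$ be as in Proposition~\ref{prop:ABW}(b).  It is an interval of integers, and $\Q\Sym_U\,\xi_{\Tc}$ lies in a copy of the seminormal representation of the skew diagram that $U$ occupies in $\Tc$.  As $t>b-k$, that diagram has two nodes in one row.  By Pieri's rule its representation does not contain the sign representation.  Hence $g_U$ maps to zero in $V$.  Comparing dimensions, we see that $\ker\Phi$ is the kernel of $M\to V$.
\end{proof}

Now return to $\F$.  The eigenvalues of the $x_l$ on $M$ lie in $\F_2$.  For $\bi\in\F_2^n$, let $e(\bi)$ be the projection onto the corresponding simultaneous generalized eigenspace.  Put
\[
y_l=\sum_{\bi}(x_l-i_l)e(\bi),\qquad
\iota_r=\sum_{i_r\ne i_{r+1}}e(\bi),\qquad
u_r=1+y_r+y_{r+1}.
\]
The $y_l$ are nilpotent, so $u_r$ is invertible.  Both $\iota_r$ and $u_r$ are polynomials in $x_r+x_{r+1}$, so they commute with $s_r$ and with every $s_l$ for which $|l-r|\ge2$.  Define
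\begin{equation}\label{eq:psi}
\psi_r=(s_ru_r+1)\iota_r+(s_r+1)u_r^{-1}(1-\iota_r).
\end{equation}
These are the generators of Brundan and Kleshchev \cite[Section~3.3]{BK}, written out in characteristic $2$.  By \cite[Main Theorem]{BK}, the operators $e(\bi),y_l,\psi_r$ satisfy the relations of the KLR algebra $\mathcal R_n$ of type $A_1^{(1)}$, and they generate the same algebra of operators as $H_n$.  The algebra $\mathcal R_n$ is graded by
\[
\deg e(\bi)=0,\qquad \deg y_l=2,\qquad
\deg\psi_r\iota_r=2,\qquad \deg\psi_r(1-\iota_r)=-2.
\]

The vector $z$ lies in the image of one $e(\bi)$.  It is killed by all the $y_l$, and by $\psi_r$ for $s_r\in C_\theta$.  The universal $\mathcal R_n$-module with these homogeneous relations is spanned by the vectors
\[
v_T=\psi_{w_T}z\qquad(T\text{ column-standard}),
\]
where $\psi_w$ is the product along a chosen reduced expression for $w$; see \cite[Section~2.2]{BK}.  By dimension this universal module is $M$.  So $M$ is graded, with $z$ in degree $0$.  Induction on length, using \eqref{eq:psi}, gives
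\begin{equation}\label{eq:triangular}
v_T\in[T]+\operatorname{span}\{[S]:S<T\}.
\end{equation}

For a node $A=(i,j)$ put $\epsilon_A=(-1)^{i+j}$, and for a tableau $T$ define
\[
\gamma(T)=\sum_{\substack{\operatorname{col}A<\operatorname{col}B\\ T(A)>T(B)}}\epsilon_A\epsilon_B,
\qquad
\rho(T)=\sum_{\substack{\operatorname{row}A<\operatorname{row}B\\ T(A)>T(B)}}\epsilon_A\epsilon_B.
\]
The factors of $\psi_{w_T}$ correspond to the pairs in the first sum, so $\deg v_T=-2\gamma(T)$.  If $T$ is standard, then both sums involve only pairs in which one node is strictly northeast of the other, and each such pair occurs in exactly one of them.  Hence
\begin{equation}\label{eq:sum}
\gamma(T)+\rho(T)=\gamma(\Tr)\qquad(T\text{ standard}).
\end{equation}

The $s_r$ are not homogeneous.  The next lemma makes up for this.

\begin{lemma}\label{lem:graded}
\leavevmode
\begin{enumerate}
\item[(a)] On any graded $\mathcal R_n$-subquotient of $M$, the kernel and the image of $s_r+1$ are graded subspaces.
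\item[(b)] The submodule $\ker\Phi$ is graded.  Consequently $\JSp^\theta$ is a graded $\mathcal R_n$-module, and the images of the $v_T$ with $T$ standard form a homogeneous basis.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:psi}, the operators
\begin{equation}\label{eq:d}
d_r:=(s_r+1)u_r\iota_r=(\psi_r+y_r+y_{r+1})\iota_r,
\qquad
d_r':=(s_r+1)u_r^{-1}(1-\iota_r)=\psi_r(1-\iota_r)
\end{equation}
are homogeneous, of degrees $2$ and $-2$.  Since $u_r$ and $\iota_r$ commute with $s_r$, we have $\ker(s_r+1)=\ker d_r\cap\ker d_r'$ and $\im(s_r+1)=\im d_r+\im d_r'$.  This proves (a).

For (b), let $W=\F\Sym_U\,z$.  This space is stable under all the $x_l$.  It is therefore the space generated from $z$ by the $e(\bi)$, the $y_l$, and the $\psi_r$ with $r,r+1\in U$, and so it is graded.  By (a), its subspace of $\Sym_U$-invariants is graded.  That subspace is spanned by $g_U$, because $W$ is a transitive permutation module.  So $g_U$ is homogeneous, and $\ker\Phi$ is graded by Proposition~\ref{prop:ABW}(b) and Lemma~\ref{lem:affine}.  The last assertion follows from \eqref{eq:triangular} and Proposition~\ref{prop:ABW}(a).
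\end{proof}

We also write $v_T$ for the image of $v_T$ in $\JSp^\theta$.  Put $m=\lfloor n/2\rfloor$.  A \emph{domino tableau} is a standard tableau in which $2j-1$ and $2j$ occupy adjacent nodes for $1\le j\le m$.

\begin{proposition}\label{prop:domino}
If $\JSp^\theta$ has a trivial direct summand, then there is a domino tableau $T$ of shape $\theta$ with $\gamma(T)=\rho(T)=0$.
\end{proposition}

\begin{proof}
Write $N=\JSp^\theta$, $f=f_\theta$ and $p=p_\theta$, so that $p(f)=1$.

\emph{Step 1: $\gamma(\Tr)=0$.}  By Lemma~\ref{lem:graded}, the subspaces $\F f=\bigcap_r\ker(s_r+1)$ and $\ker p=\sum_r\im(s_r+1)$ of $N$ are graded.  As $p(v_{\Tc})=1$, the functional $p$ vanishes in all nonzero degrees.  Hence $f$ is homogeneous of degree $0$.

The tableau $\Tr$ is the largest standard tableau.  Among the standard polytabloids, only $e_{\Tr}$ involves the row tabloid $\{\Tr\}$, since $e_T$ involves only tabloids dominated by $\{T\}$.  By \eqref{eq:triangular}, the same is true of the basis $(v_T)$.  Since $f$ involves $\{\Tr\}$, it has nonzero coefficient on $v_{\Tr}$.  Thus $\gamma(\Tr)=0$.  By \eqref{eq:sum}, it remains to find a domino tableau $T$ with $\deg v_T=0$.

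\emph{Step 2: a nonzero homology class.}  Put
\[
E=\langle s_1,s_3,\ldots,s_{2m-1}\rangle,\qquad
\iota=\iota_1\iota_3\cdots\iota_{2m-1},\qquad
\partial=d_1+d_3+\cdots+d_{2m-1}.
\]
By \eqref{eq:d}, the summands of $\partial$ commute and have square zero.  So $\partial$ is a differential of degree $2$ on $\iota N$, and $p\partial=0$.

Suppose that $v\in N$ is fixed by $s_r$.  Then $v'=(1-\iota_r)v$ is killed by $\psi_r$.  The KLR relation $\psi_ry_{r+1}(1-\iota_r)=(y_r\psi_r+1)(1-\iota_r)$ gives $v'=d_r'y_{r+1}v'\in\ker p$, so $p(\iota_rv)=p(v)$.  Applying this for $r=1,3,\ldots,2m-1$ in turn gives $p(\iota f)=1$.  Therefore $\iota f$ is a cycle of degree $0$ that is not a boundary.

\emph{Step 3: a filtration.}  For column-standard $T$, form $T_0$ by exchanging $2j-1$ and $2j$ whenever $2j-1$ lies in a later column than $2j$.  Then $w_{T_0}$ is the shortest element of $Ew_T$, so $T\mapsto T_0$ preserves the Bruhat order \cite[Proposition~2.5.1]{BB}.  Call the fibres of this map \emph{classes}, and list them in an order that refines the Bruhat order on the $T_0$.  Let $N_l$ be the span of the $e_T$ with $T$ standard and in one of the first $l$ classes.  By Proposition~\ref{prop:ABW}(a), $N_l$ is stable under $E$ and under $x_1,\ldots,x_n$.  By \eqref{eq:triangular}, it is also spanned by the corresponding $v_T$, so it is graded.  The spaces $\iota N_l$ thus filter $\iota N$ by graded subcomplexes.  By Step~2, there is a quotient $Q=N_l/N_{l-1}$ such that $\iota Q$ has nonzero homology in degree $0$.

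Let $T_0$ be the least member of the $l$th class.  This class contains a standard tableau, so $T_0$ is standard.  Let $E_0\le E$ be generated by those $s_{2j-1}$ for which $2j-1$ and $2j$ are adjacent in $T_0$.  The standard members of the class are obtained from $T_0$ by exchanging any set of the other pairs.  So $Q$ has dimension $[E:E_0]$ and is generated over $E$ by the image $\bar e$ of $e_{T_0}$.

Each generator $s_{2j-1}$ of $E_0$ fixes $\bar e$.  This is clear for a vertical pair.  For a horizontal pair, $T_0$ is the only member of the class below $s_{2j-1}T_0$.  So $s_{2j-1}\bar e$ is a multiple of $\bar e$ by Proposition~\ref{prop:ABW}(a), and the multiple is $1$ because $s_{2j-1}^2=1$.  Hence $Q\cong\F[E/E_0]$ as an $E$-module.

Each $x_{2j-1}+x_{2j}$ commutes with $E$ and acts on $\bar e$ by a scalar, so it acts on $Q$ by that scalar.  Since $\iota Q\ne0$, it follows that $\iota Q=Q$ and that $\partial$ acts on $Q$ as $\sum_j(s_{2j-1}+1)$.  By the K\"unneth formula, this differential on $\F[E/E_0]$ is acyclic unless $E_0=E$.  So $T_0$ is a domino tableau, $Q$ is spanned by the image of $v_{T_0}$, and $\deg v_{T_0}=0$.
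\end{proof}

\section{The parity calculation}

A domino tableau tiles $\theta$ by dominoes.  When $n$ is odd there is also one monomino, which is last in both its row and its column.  We call a tiling of this kind \emph{balanced} if
\begin{enumerate}
\item[(V)] the upper node of each vertical domino has an even number of nodes of $\theta$ to its right in its row; and
\item[(H)] the left node of each horizontal domino has an even number of nodes of $\theta$ below it in its column.
\end{enumerate}

\begin{lemma}\label{lem:balanced}
For a domino tableau $T$, the number of dominoes violating \textup{(V)} is $\rho(T)$, and the number violating \textup{(H)} is $\gamma(T)$.  In particular, if $\JSp^\theta$ has a trivial summand, then $\theta$ has a balanced tiling.
\end{lemma}

\begin{proof}
Order the tiles by their entries.  In a pair $(A,B)$ contributing to $\rho(T)$, the node $A$ lies in a later tile than $B$.  Fix the tile $P$ containing $B$.  If $P$ is the monomino, there are no pairs.  If $P$ is horizontal, the terms from its two nodes cancel.  Let $P$ be vertical, with upper node $X$.  The terms with $A$ in a row above $X$ again cancel.  In the remaining terms, $B$ is the lower node of $P$ and $A$ runs over the nodes to the right of $X$.  These contribute $1-1+1-\cdots$, which is $1$ if there is an odd number of them and $0$ otherwise.  The claim for $\gamma$ follows by transposing, and the last claim follows from Proposition~\ref{prop:domino}.
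\end{proof}

For the rest of this section, fix a balanced tiling of $\theta$.  Give each node of a domino the type $\mathsf U$, $\mathsf D$, $\mathsf L$ or $\mathsf R$ according as its partner lies up, down, left or right of it.

\begin{lemma}\label{lem:types}
No square of $\theta$ contains the monomino.  Each row contains at most one $\mathsf U$ and at most one $\mathsf D$, and if it contains both, then the $\mathsf U$ is to the left of the $\mathsf D$.  Each column contains at most one $\mathsf L$ and at most one $\mathsf R$, and if it contains both, then the $\mathsf L$ is above the $\mathsf R$.
\end{lemma}

\begin{proof}
Call nodes of type $\mathsf U$ or $\mathsf D$ \emph{vertical}.  By (V), all the $\mathsf D$'s in a row lie in columns of the same parity.  The same then holds for all the $\mathsf U$'s in a row.  Consecutive vertical nodes of a row are separated by horizontal dominoes, so they lie in columns of opposite parity.  It follows that
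\begin{enumerate}
\item[(1)] the $\mathsf U$'s and $\mathsf D$'s alternate along each row.
\end{enumerate}
In a row without the monomino, (V) says that each $\mathsf D$ is followed by an even number of vertical nodes.  Therefore
\begin{enumerate}
\item[(2)] if a row contains a $\mathsf D$ but not the monomino, then its last vertical node is a $\mathsf D$.
\end{enumerate}
The transposed statements hold for columns.

Suppose that the monomino $A$ lies in a square.  It is then the southeast corner.  Let $W$, $Y$ and $X$ be the southwest, northeast and northwest corners.  By (V) and (H), $W$ is not a $\mathsf D$ and $Y$ is not an $\mathsf R$.  So each of them is a $\mathsf U$ or an $\mathsf L$.  If $W$ is a $\mathsf U$, then $X$ is a $\mathsf D$ and $Y$ is a $\mathsf U$.  By (2) there is a $\mathsf D$ to the right of $Y$, which is impossible because $A$ ends its row.  Symmetrically, $Y$ is not an $\mathsf L$.  Thus $W$ is an $\mathsf L$ and $Y$ is a $\mathsf U$.  Now $X$ is a $\mathsf U$ or an $\mathsf L$, contradicting (1) or its transpose.  This proves the first assertion.

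It follows that the row of the monomino contains no $\mathsf U$, since otherwise convexity would put the monomino in a square.  So by (1) and (2), a row with two $\mathsf U$'s has at least two $\mathsf D$'s.  A row with two $\mathsf D$'s is followed by a row with two $\mathsf U$'s.  Since $\theta$ is finite, neither can occur.  The order of the $\mathsf U$ and the $\mathsf D$ is given by (2), and the claims about columns follow by transposing.
\end{proof}

A \emph{pinwheel} is a translate of the following four dominoes, or of their transpose:
\begin{equation}\label{eq:pinwheel}
\{(0,0),(1,0)\},\quad\{(0,1),(0,2)\},\quad\{(1,1),(2,1)\},\quad\{(2,-1),(2,0)\};
\qquad
\begin{matrix}
 &\mathsf D&\mathsf R&\mathsf L\\
 &\mathsf U&\mathsf D& \\
\mathsf R&\mathsf L&\mathsf U&
\end{matrix}
\end{equation}
The \emph{core} of \eqref{eq:pinwheel} is the rectangle $\{0,1,2\}\times\{0,1\}$, with three rows and two columns.

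\begin{proposition}\label{prop:pinwheel}
Every square of $\theta$ lies in the core of a pinwheel of the tiling.  If this pinwheel is placed as in \eqref{eq:pinwheel}, then columns $0$ and $1$ of $\theta$, and row $1$ of $\theta$, are contained in the core.  The transposed statement holds for transposed pinwheels.
\end{proposition}

\begin{proof}
We use only convexity and the conclusions of Lemma~\ref{lem:types}.  These are invariant under transposition and under rotation through $180^\circ$, and the rotation preserves \eqref{eq:pinwheel} up to translation.

Consider the square $\{0,1\}^2$, and suppose first that its left side is a domino.  The node $(0,1)$ lies to the right of a $\mathsf D$, so it is neither a $\mathsf D$ nor a $\mathsf U$.  Hence it is an $\mathsf R$.  Column $1$ has no second $\mathsf R$, so $(1,1)$ is a $\mathsf D$.  By convexity $(2,0)\in\theta$.  This node lies in a square, so it is not the monomino.  It lies to the left of a $\mathsf U$, so it is not a $\mathsf D$, and it must be an $\mathsf L$.  We have obtained \eqref{eq:pinwheel}.  By symmetry, a square with a domino on any side lies in the core of a pinwheel, in a position determined by that side.

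Every square has such a side.  Otherwise $(0,0)$ is a $\mathsf U$ or an $\mathsf L$, and by symmetry we may assume that it is a $\mathsf U$.  Then $\{-1,0\}\times\{0,1\}$ is a square of $\theta$ whose left side is a domino.  By the previous paragraph $(0,1)$ is a $\mathsf D$, a contradiction.

Now take the pinwheel \eqref{eq:pinwheel}.  If $(1,2)\in\theta$, then $\{0,1\}\times\{1,2\}$ is a square whose top side is a domino.  The pinwheel that this determines makes $(0,3)$ a $\mathsf U$, to the right of the $\mathsf D$ at $(0,0)$.  This is impossible.  If $(-1,1)\in\theta$, then $\{-1,0\}\times\{1,2\}$ is a square whose bottom side is a domino.  The pinwheel that this determines makes $(-1,1)$ an $\mathsf L$.  Then $(-1,0)$ is an $\mathsf R$ above the $\mathsf L$ at $(2,0)$, which is also impossible.  Rotating, we see that $(1,-1)$ and $(3,0)$ are not in $\theta$.  Convexity now excludes $(-1,0)$ and $(3,1)$, and the proposition follows.
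\end{proof}

\section{Obstruction to splitting}

We first dispose of the diagrams that contain a square.

\begin{proposition}\label{prop:square}
If $\theta$ is connected and contains a square, then $\JSp^\theta$ has no trivial direct summand.
\end{proposition}

\begin{proof}
Let $\theta$ be a counterexample with as few nodes as possible.  It is admissible with $\kappa(\theta)=1$, and by Lemma~\ref{lem:balanced} it has a balanced tiling.  Number its rows from $1$.

The last node of row $1$ has no neighbour above it or to its right.  Every node in the core of a pinwheel has such a neighbour.  By Proposition~\ref{prop:pinwheel}, the last node of row $1$ therefore lies in no square, so it is alone in its row or in its column.  After transposing, assume that it is alone in its column.  Let row $1$ have length $a$ and begin in column $j$, and let $k$ be the number of columns that meet both rows $1$ and $2$.  Then $1\le k<a$.

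\emph{Case 1: $k=1$.}  We claim that rows $1$ and $2$ have odd length.  If row $2$ has length $1$, this follows from Lemma~\ref{lem:admissible}.  Otherwise $(2,j-1)\in\theta$.  Column $j$ is adjacent to a column of length $1$, so it has odd length, and $(3,j)\in\theta$.  Thus $\{2,3\}\times\{j-1,j\}$ is a square of $\theta$.  Columns $j-1$ and $j$ do not meet the same rows, so by Proposition~\ref{prop:pinwheel} the core containing this square has two rows and three columns.  Hence row $2$ has length $3$, and its last node $(2,j)$ is a $\mathsf U$.  Applying (V) to $(1,j)$ shows that $a$ is odd.  This proves the claim.

Lemma~\ref{lem:cut} now gives a smaller admissible diagram $\alpha$ with $\kappa(\alpha)=1$.  It is connected and still contains a square, contrary to the choice of $\theta$.

\emph{Case 2: $k\ge2$.}  Now $\{1,2\}\times\{j,j+1\}$ is a square of $\theta$.  A pinwheel whose core has two rows has a node above its core, so here the core is $\{1,2,3\}\times\{j,j+1\}$.  By Proposition~\ref{prop:pinwheel}, row $2$ has length $2$, columns $j$ and $j+1$ have length $3$, and the last $a-2$ nodes of row $1$ are alone in their columns.  The top node of column $j-1$ is $(3,j-1)$, which is an $\mathsf R$.  By (H), column $j-1$ has odd length.

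Form a skew diagram $\theta^*$ by moving the last $a-2$ nodes of row $1$ down to row $3$, and then placing their columns between columns $j-1$ and $j$.  Every new pair of adjacent columns consists of two columns of odd length with one row in common.  So $\theta^*$ is column-admissible.  It is not row-admissible, because its top two rows have length $2$ and share both columns.  Hence $\JSp^{\theta^*}$ has no nonzero invariant vector.

Let $\pi$ send a $\theta$-tabloid to the sum of all $\theta^*$-tabloids obtained from it by moving $a-2$ entries from row $1$ to row $3$.  Let $T$ be a $\theta$-tableau, and let $T^*$ be the corresponding $\theta^*$-tableau, which has the same column group.  One term of $\pi\{T\}$ is $\{T^*\}$.  Every other term has two entries from one column of $T$ together in row $3$, so it is killed by the sum of the column group.  Therefore $\pi(e_T)=e_{T^*}$.  So $\pi$ maps $\JSp^\theta$ to $\JSp^{\theta^*}$, and $p_\theta=p_{\theta^*}\pi$.  The vector $\pi(f_\theta)$ is invariant and therefore zero.  This gives $\kappa(\theta)=0$, a contradiction.
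\end{proof}

Put
\[
q(\theta)=\frac{n!}{|R_\theta|\,|C_\theta|}.
\]

\begin{proposition}\label{prop:ribbon}
Let $\theta$ be connected and contain no square.  Then $\theta$ is admissible if and only if it is straight or all its rows and columns have odd length.  In that case $q(\theta)$ has odd denominator, and $\kappa(\theta)\equiv q(\theta)\pmod 2$.
\end{proposition}

\begin{proof}
For straight diagrams $\kappa=q=1$, so assume that $\theta$ is not straight.  Adjacent rows have one column in common, and adjacent columns have one row in common.  So if all lengths are odd, $\theta$ is admissible by Lemma~\ref{lem:admissible}.

Conversely, suppose that $\theta$ is admissible.  List its rows and columns of length at least $2$ as $A_1,\ldots,A_l$, in order along the ribbon; here $l\ge2$.  If $i=1$ or $|A_i|\ge3$, then each of $A_{i-1},A_{i+1}$ that exists is adjacent to a parallel row or column of length $1$, and so has odd length.  Thus $|A_2|$ is odd, and hence at least $3$.  Then $|A_1|$ and $|A_3|$ are odd, and so on along the ribbon.

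For the last claim we use induction on $n$.  After transposing, we may assume that the top row has length $a\ge3$.  Lemma~\ref{lem:cut} gives an admissible connected diagram $\alpha$ with no square, such that
\[
\kappa(\theta)=\binom n{a-1}\kappa(\alpha),
\qquad
q(\theta)=\frac1a\binom n{a-1}q(\alpha).
\]
Since $a$ is odd, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\JSp^\theta$ has a trivial summand.  By Lemma~\ref{lem:product}, each connected component of $\theta$ is admissible with $\kappa=1$.  Proposition~\ref{prop:square} gives (i), and Proposition~\ref{prop:ribbon} then gives (ii).

Now let $\theta$ be any diagram satisfying (i) and (ii).  It is admissible by Proposition~\ref{prop:ribbon} and Lemma~\ref{lem:product}.  In the situation of that lemma we have $q(\theta)=\binom n{|\alpha|}q(\alpha)q(\beta)$, which is the same rule as for $\kappa$.  Hence $q(\theta)$ has odd denominator and $\kappa(\theta)\equiv q(\theta)\pmod2$.  So $\kappa(\theta)=1$ exactly when (iii) holds.
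\end{proof}

A partition contains no square exactly when it is a hook.  For $\theta=(n-r,1^r)$ with $0<r<n-1$, condition (ii) says that $n$ is odd and $r$ is even, and (iii) then says that $\binom{n-1}r$ is odd.  This recovers the classification in \cite{Hemmer,Murphy}.  The skew case gives more:

\begin{corollary}\label{cor:restriction}
Let $\F$ have characteristic $2$, and let $\lambda\vdash n\ge2$.  The restriction of $\JSp^\lambda$ to $\Sym_{n-1}$ has a trivial direct summand if and only if $\lambda=(n-r,1^r)$ and $\binom{n-1}r$ is odd.
\end{corollary}

\begin{proof}
The restriction is isomorphic to $\JSp^{\lambda/(1)}$ by \cite[Theorem~3.1]{JamesPeel}.  If $\lambda$ is not a hook, then $\lambda/(1)$ is connected and not straight.  It violates (i) if $\lambda_2\ge3$, and it violates (ii) if $\lambda_2=2$.  If $\lambda=(n-r,1^r)$, then the components of $\lambda/(1)$ are straight, and $q(\lambda/(1))=\binom{n-1}r$.
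\end{proof}

\begin{remark}\label{rem:odd}
If $\operatorname{char}\F\ne2$, a transposition within a column negates a polytabloid.  So $\JSp^\theta$ has a trivial quotient only if no two nodes of $\theta$ share a column.  In that case $\JSp^\theta$ is the permutation module on the cosets of $R_\theta$, and it has a trivial summand if and only if $n!/|R_\theta|$ is nonzero in $\F$.  Together with Theorem~\ref{thm:main}, this gives the classification over every field.
\end{remark}

\begin{remark}\label{rem:pinwheel}
A comparison of degrees alone cannot prove Theorem~\ref{thm:main}.  The diagram $\theta=(4,3,3)/(1,1)$ is a single pinwheel.  It is admissible by Lemma~\ref{lem:admissible}, and $\gamma(\Tr)=0$ by \eqref{eq:sum} and Lemma~\ref{lem:balanced}.  So $f_\theta$ and $p_\theta$ both have degree $0$, although $p_\theta(f_\theta)=0$.
\end{remark}

\begin{remark}
Specht modules can be defined for arbitrary finite sets of nodes, and we have not settled the problem in that generality.  A skew diagram contains no square exactly when the bipartite graph formed by its rows and columns, with the nodes as edges, is a forest.  It would be interesting to know whether Theorem~\ref{thm:main} holds for all diagrams when (i) is read in this way.  Our proof does not apply to them, because it needs the action of $H_n$ from Lemma~\ref{lem:affine}.
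\end{remark}

\end{document}
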